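# Sharp solvability and tail asymptotics for the fractional parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Skorohod equation $\partial_tu=-(-\Delta)^{\alpha/2}u+u\dot W$ on $\mathbb R^d$, where $\alpha\in(0,2]$ and $\dot W$ is a fractional Gaussian noise with arbitrary Hurst parameters in time and space. We prove that an integrable solution exists if and only if two explicit inequalities hold. Dalang's condition is not one of them. In particular, the heat equation with spatial white noise on $\mathbb R^3$ has a global, positive Skorohod solution. We also determine exactly when the solution has finite moments, which settles the question of square integrable solvability. For Riesz type covariances beyond Dalang's condition, no moment of order $p>1$ is finite, and we find the asymptotics of $\log\mathbb E[u;u>\lambda]$ with the exact constant.

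## 1. Introduction

Write $\mathbb R^d=\mathbb R^{d_1}\times\cdots\times\mathbb R^{d_\ell}$, and let $\dot W$ be a centered stationary Gaussian noise on $\mathbb R\times\mathbb R^d$ with spectral measure
$$m=\mu_0\otimes\mu,\qquad \mu_0(d\tau)=|\tau|^{\beta_0-1}d\tau,\qquad \mu(d\xi)=c\prod_{i=1}^\ell|\xi_i|^{\beta_i-d_i}d\xi. \tag{1.1}$$
Here $0\le\beta_0<2$ and $0<\beta_i<2d_i$. The value $\beta_0=0$ stands for time-independent noise, that is, $\mu_0=\delta_0$. Put $\beta=\beta_1+\dots+\beta_\ell$. Fractional noise with Hurst parameters $H_0\in(0,1]$ and $H_1,\dots,H_d\in(0,1)$ corresponds to $d_i=1$ and $\beta_i=2-2H_i$. When $\beta_0<1$ and all $\beta_i<d_i$, we choose $c$ so that the covariance is
$$\kappa(s,x)=|s|^{-\beta_0}\gamma(x),\qquad \gamma(x)=\prod_{i=1}^\ell|x_i|^{-\beta_i}. \tag{1.2}$$
Our subject is the equation
$$\frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+u\dot W,\qquad u(0,\cdot)\equiv1, \tag{1.3}$$
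with $0<\alpha\le2$ and with the product taken in the Skorohod sense.

Two facts are known for the covariances (1.2) with $\ell=1$ or $\ell=d$.

(i) Under Dalang's condition $\beta<\alpha$ there is a unique square integrable solution (Song [17]).

(ii) Under the same condition, Chen, Hu, Song and Song [7] proved that for $p\ge2$
$$\lim_{t\to\infty}t^{-\frac{2\alpha-\beta-\alpha\beta_0}{\alpha-\beta}}\log\|u(t,x)\|_p=(p-1)^{\frac\alpha{\alpha-\beta}}\,\mathbf M,$$
where $\mathbf M$ is a variational constant.

The exponents in (ii) blow up as $\beta\uparrow\alpha$. We ask whether the solution disappears at this point or only its moments do, and more generally for which noises (1.3) can be solved at all.

Some notation is needed. Let $\mathcal H$ be the real Hilbert space of all $f\in L^2(m)$ with $f(-\zeta)=\overline{f(\zeta)}$. We view the noise as an isonormal process $\{W(f):f\in\mathcal H\}$. For $f\in\mathcal H_0:=\mathcal H\cap L^1(m)$, the covariance of $W(f)$ with $\dot W(s,x)$ is the bounded continuous function
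$$V_f(s,x)=\int e^{-i(\tau s+\xi\cdot x)}f(\tau,\xi)\,m(d\tau,d\xi).$$
Let $X$ be the stable process with $\mathbb Ee^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$, independent of $W$, and let $p_t$ be its density.

The Skorohod integral is the adjoint of the Malliavin derivative. Tested against $e^{iW(f)}$, this duality makes sense for integrands that are only in $L^1$. Following Quastel, Ramírez and Virág [15], we use the duality as the definition.

**Definition 1.1.** An *integrable solution* on $[0,t_0]$ is a jointly measurable, $\sigma(W)$-measurable random field $u$ with $\sup_{t\le t_0,x}\mathbb E|u(t,x)|<\infty$ such that, for all $f\in\mathcal H_0$ and all $(t,x)$,
$$\mathbb E\big[u(t,x)e^{iW(f)}\big]=\mathbb Ee^{iW(f)}+i\int_0^t\!\!\int p_{t-s}(x-y)V_f(s,y)\,\mathbb E\big[u(s,y)e^{iW(f)}\big]dy\,ds.$$

A *cutoff* is an even function $\chi\in L^2(m)$ with values in $[-1,1]$. We write $u_\chi$ for the Skorohod solution driven by the smoothed noise $f\mapsto W(\chi f)$. Set
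$$\beta_*=\alpha(2\beta_0-1)_++\max_{\emptyset\ne J\subset\{1,\dots,\ell\}}\ \sum_{i\in J}(2\beta_i-d_i).$$
Our main result is the following.

**Theorem 1.2.** *If*
$$\alpha\beta_0+\beta<2\alpha\qquad\text{and}\qquad\beta_*<2\alpha, \tag{1.4}$$
*then (1.3) has a unique integrable solution for all times. It satisfies $u(t,x)>0$ a.s., and $u_{\chi_n}(t,x)\to u(t,x)$ in $L^1$ for all cutoffs $\chi_n\to1$ a.e. If (1.4) fails, there is no integrable solution on any interval $[0,t_0]$, $t_0>0$.*

Dalang's condition decides only whether this solution has moments.

**Theorem 1.3.** *Assume (1.4) and let $p>1$.*

*(i) If $\beta<\alpha$, then $\mathbb E[u(t,x)^p]<\infty$ for all $t$.*

*(ii) If $\beta=\alpha$, this moment is finite for small $t$ and infinite for large $t$.*

*(iii) If $\beta>\alpha$, it is infinite for every $t>0$.*

*In particular, the Wiener chaos series of (1.3) converges in $L^2$ for all $t$ if and only if (1.4) holds and $\beta<\alpha$.*

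The last theorem replaces the moment asymptotics of [7] in case (iii). Let $\mathcal A$ be the set of real functions $g$ on $[0,1]\times\mathbb R^d$ with $\|g(s,\cdot)\|_2=1$ for all $s$. Put $\mathcal E(g)=\int_0^1\|(-\Delta)^{\alpha/4}g(s,\cdot)\|_2^2\,ds$ and
$$\mathbf S=\sup_{g\in\mathcal A,\ \mathcal E(g)\le1}\int_0^1\!\!\int_0^1\!\!\int_{\mathbb R^{2d}}\frac{\gamma(x-y)}{|r-s|^{\beta_0}}g^2(s,x)g^2(r,y)\,dx\,dy\,dr\,ds.$$
By scaling, $\mathbf M=\sup_{v>0}\{\frac12\mathbf Sv^{\beta/\alpha}-v\}$. This is infinite for $\beta>\alpha$, whereas $\mathbf S$ stays finite (Lemma 7.1).

**Theorem 1.4.** *Let the covariance be (1.2), with $\alpha<\beta<\alpha(2-\beta_0)$. Then for every $t>0$,*
$$\lim_{\lambda\to\infty}(\log\lambda)^{-\alpha/\beta}\log\mathbb E\big[u(t,x);\,u(t,x)>\lambda\big]=-\theta_t,\qquad \theta_t=\Big(\frac{2}{\mathbf S\,t^{2-\beta_0-\beta/\alpha}}\Big)^{\alpha/\beta}.$$
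*Hence $\mathbb E[u\exp(\theta(\log_+u)^{\alpha/\beta})]$ is finite for $\theta<\theta_t$ and infinite for $\theta>\theta_t$.*

Three special cases show the scope of these results.

(i) If $\beta_0\le1$ and all $\beta_i\le d_i$, then $\beta_*\le\alpha\beta_0+\beta$. The equation is therefore solvable exactly when $\alpha\beta_0+\beta<2\alpha$, which is the whole scaling-subcritical range.

(ii) For time-independent white noise the condition is $d<2\alpha$. For the Laplacian this includes $d=3$. For noise white in space and fractional in time with $H_0\ge\frac12$, and $\alpha=2$, the condition is $d<4H_0$.

(iii) For $d=1$, $\alpha=2$ and arbitrary Hurst parameters, a solution exists if and only if $2H_0+H_1>\frac54$. It then has moments of all orders.

Most earlier work rests on the chaos expansion. Hu [10] treated time-independent white noise, with a generalized solution in dimension three. Hu and Nualart [11] treated noise fractional in time. Rough noises were studied by X. Chen [4, 5] and by Z.-Q. Chen and Hu [8]. For $\alpha=2$, blow-up of moments as in Theorem 1.3 is known for a range of parameters; see [4, 6, 11].

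The closest result on square integrable solutions is due to Liu, Hu and Wang [14], for $\alpha=2$ and $H_0\ge\frac12$. In $d=1$ they obtained the criterion in (iii) under an extra lower bound on $H_1$. In $d\ge2$ they found when each single chaos is square integrable, which leaves open the convergence of the series. The second inequality in (1.4) is a condition of this kind on the second chaos; compare the variance blow-up discussed in [9].

The closest result outside $L^2$ is [15], which solves the equation with planar white noise for all times. That case lies on the line $\beta=\alpha$. The gap between the $L^2$ range and the subcritical range is also studied, for a pinning model, by Li, Song, Wei and Zhang [13]. To our knowledge, (1.3) had not been solved by a random field for any $\beta>\alpha$.

We take from [15] and Shamov [16] the view of $u$ as the density of a randomly shifted noise. Freezing one of two replicas goes back to Birkner [3], and truncated second moments are standard for multiplicative chaos [2]. Three ingredients are added here. First, we apply the John–Nirenberg inequality (see [12] for its stochastic forms) twice, once in each replica. This reduces solvability to the first two chaoses and needs no positivity of the covariance. Second, a Haar expansion in time turns the same two-chaos estimate into a bound on the whole series. Third, the tail requires an exponential estimate with both replicas truncated. Its proof uses random sparsification, in the spirit of Asselah and Schapira [1].

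Section 2 contains the preliminary estimates. Sections 3 and 4 prove the two halves of Theorem 1.2. Theorems 1.3 and 1.4 are proved in Sections 5 and 6. The Appendix shows that $\mathbf S$ is finite and proves a large deviation bound used in Section 6.

## 2. Feynman–Kac reformulation and two estimates

In this section we turn solvability into a question of absolute continuity and prepare two tools. Throughout, $b=\beta/\alpha$. Space-time points are written $a=(s,x)$ and frequencies $\zeta=(\tau,\xi)$. Under $\mathbb P_{s,x}$ the process $X$ starts from $x$ at time $s$, and $X'$ is an independent copy of $X$. Constants $C,c$ may change from line to line. The dilation $(\tau,\xi)\mapsto(r\tau,r^{1/\alpha}\xi)$ multiplies $m$-measures by $r^{\beta_0+b}$.

Definition 1.1 says that $e^{\|f\|^2/2}\mathbb E[ue^{iW(f)}]$ is a bounded mild solution of the equation with potential $iV_f$. By the Feynman–Kac formula, this is equivalent to
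$$\mathbb E\big[u(t,x)e^{iW(f)}\big]=e^{-\|f\|^2/2}\,\mathbb E\exp\Big(i\int_0^tV_f(t-s,x+X_s)\,ds\Big),\qquad f\in\mathcal H_0. \tag{2.1}$$
Since $\mathcal H_0$ is dense in $\mathcal H$, (2.1) determines $u(t,x)$. This proves uniqueness. Expanding the exponential also shows that the chaos series converges in $L^2$ exactly when (2.1) has a solution in $L^2$.

Fix $(t,x)$ and write $u=u(t,x)$. The law of the noise is invariant under translations and time reversal, so we may replace the path in (2.1) by $(s,X_s)$. Put
$$L=\int_0^t\delta_{(s,X_s)}ds,\qquad \widehat L_h(\zeta)=\int_0^he^{i\tau s+i\xi\cdot X_s}ds,\qquad W^L(f)=W(f)+\int V_f\,dL.$$
Then (2.1) says that for bounded measurable $F$,
$$\mathbb E[uF(W)]=\mathbb E[F(W^L)]. \tag{2.2}$$
The smoothed solution is
$$u_\chi=\mathbb E_X\exp\big(W(\chi\widehat L_t)-\tfrac12\|\chi\widehat L_t\|^2\big). \tag{2.3}$$

**Lemma 2.1.** *Suppose that for each $t$ the family $\{u_\chi\}$, indexed by all cutoffs, is uniformly integrable. Then the existence, positivity and convergence statements of Theorem 1.2 hold.*

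**Proof.** The variable $u_\chi$ satisfies (2.1) with $V_{\chi f}$ in place of $V_f$, and $V_{\chi_nf}\to V_f$ uniformly. So any weak $L^1$ limit point $u$ of $u_{\chi_n}$ satisfies (2.1), with $u\ge0$ and $\mathbb Eu=1$.

Let $\Gamma(\chi)$ be the second quantization of multiplication by $\chi$. It is a symmetric Markov operator, and it maps $e^{iW(f)+\|f\|^2/2}$ to $e^{iW(\chi f)+\|\chi f\|^2/2}$. Hence $u_\chi=\Gamma(\chi)u$. The $L^1$ contractions $\Gamma(\chi_n)$ converge to the identity on these exponentials, whose span is dense. Therefore $u_{\chi_n}\to u$ in $L^1$. As a limit of jointly measurable fields, $u$ has a jointly measurable version.

The law of $W^L$ is quasi-invariant under Cameron–Martin shifts, because that of $W$ is. By (2.2), the event $\{u=0\}$ is invariant under these shifts up to null sets. Its probability is thus $0$ or $1$, and $\mathbb Eu=1$ excludes $1$. $\square$

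The first tool is a localized John–Nirenberg inequality.

**Lemma 2.2.** *Let $D\subset\mathbb R^d$ be closed, and let $\Phi$ be a bounded continuous function on $[s_0,s_1]\times\mathbb R^d$ with values in a Hilbert space. Suppose that $\mathbb E_{s,x}\|\int_s^{s_1}\Phi(r,X_r)dr\|\le c$ for all $(s,x)\in[s_0,s_1]\times D$. Then for these $(s,x)$ and all $n\in\mathbb N$,*
$$\mathbb P_{s,x}\Big(\Big\|\int_s^{s_1}\Phi(r,X_r)dr\Big\|\ge4cn,\ \ X_r\in D\text{ for all }r\in[s,s_1]\Big)\le2^{-n}.$$

**Proof.** Let $\sigma_0=s$, and let $\sigma_{k+1}$ be the first time at which the integral started at $\sigma_k$ has norm $4c$. Let $E_k=\{\sigma_k\le s_1,\ X_{\sigma_0},\dots,X_{\sigma_k}\in D\}$. On $E_{k+1}$,
$$4c\le\Big\|\int_{\sigma_k}^{s_1}\Phi\Big\|+\Big\|\int_{\sigma_{k+1}}^{s_1}\Phi\Big\|.$$
The strong Markov property gives $4c\,\mathbb P(E_{k+1})\le2c\,\mathbb P(E_k)$. The event in the statement is contained in $E_n$. $\square$

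The second tool concerns the kernel of the second chaos,
$$K_h(\zeta,\zeta')=\mathbb E[\widehat L_h(\zeta)\widehat L_h(\zeta')].$$
Changing the starting time or point of the path multiplies it by a factor of modulus one. Write $z=|\xi|^\alpha-i\tau$, and let $z'$ and $z''$ be the same expression at $\zeta'$ and $\zeta+\zeta'$. Put
$$\langle z\rangle=1+|z|,\qquad e_z(h)=\int_0^he^{-zr}dr,\qquad \Theta=z+z'-z''=|\xi|^\alpha+|\xi'|^\alpha-|\xi+\xi'|^\alpha.$$

**Lemma 2.3.** *Uniformly in $h\le t$,*
$$K_h=\frac{\Theta\,e_{z''}(h)}{zz'}+O\Big(\frac1{|zz'|}\Big)\qquad\text{if }|\xi|>2\text{ and }|\xi+\xi'|<|\xi|/2, \tag{2.4}$$
*and for all $\zeta,\zeta'$,*
$$|K_h|\le C\bar K,\qquad \bar K:=\frac1{\langle z\rangle\langle z'\rangle}+\frac{|\xi|^\alpha}{|z|^2\langle z''\rangle}\mathbf 1_{\{\langle z''\rangle\le|\xi|^\alpha\}}. \tag{2.5}$$
*Under (1.4) there is $\eta\in(0,1)$, with $\eta<2-\beta_0-b$, such that*
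$$\iint\bar K^2\langle z\rangle^\eta\langle z'\rangle^\eta\,dm\,dm<\infty. \tag{2.6}$$

**Proof.** Ordering the two times gives $K_h=\int_0^he^{-z''(h-v)}(e_z+e_{z'})(v)\,dv$. The product $P=e_ze_{z'}$ satisfies $P'+(z+z')P=e_z+e_{z'}$. Therefore
$$K_h=P(h)+\Theta\int_0^hP(v)e^{-z''(h-v)}dv,\qquad |P|\le\frac C{\langle z\rangle\langle z'\rangle}.$$
Outside the region in (2.4) we have $|\Theta|\le C(1+\operatorname{Re}z'')$, and so $|K_h|\le C/(\langle z\rangle\langle z'\rangle)$.

Inside that region, $|\xi'|\asymp|\xi|$, $|\Theta|\le C|\xi|^\alpha$ and $|zz'P(v)-1|\le3e^{-c|\xi|^\alpha v}$. This gives (2.4). If $\langle z''\rangle>|\xi|^\alpha$, the main term of (2.4) is itself $O(1/|zz'|)$. Otherwise $|\tau+\tau'|\le|\xi|^\alpha$, so $|z'|\asymp|z|$. This proves (2.5).

Since $m\{|z|\le r\}=Cr^{\beta_0+b}$, the first term of $\bar K$ contributes a finite amount to (2.6). On the support of the second term, $\langle z\rangle+\langle z'\rangle\le C|z|$. Split this support according to $\langle z''\rangle\in[r,2r)$, with $r=1,2,4,\dots$. By scaling, each piece contributes at most $Cr^{2(\beta_0+b+\eta-2)}\mathcal J$, where
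$$\mathcal J=\int_{|\xi|\ge1}|\xi|^{2\alpha}|z|^{2\eta-4}\,m\{\zeta':|z''|\le2\}\,m(d\zeta).$$
It remains to show $\mathcal J<\infty$. We have
$$m\{\zeta':|z''|\le2\}\le C(1+|\tau|)^{\beta_0-1}\prod_i(1+|\xi_i|)^{\beta_i-d_i}.$$
Consider the shell $R\le|\xi|<2R$, and ignore powers of $\log R$. The integral in $\tau$, including the factor $|z|^{2\eta-4}$, is of order at most $R^{\alpha(2\eta-4)+\alpha(2\beta_0-1)_+}$. At least one block has $|\xi_i|\asymp R$ and contributes $R^{2\beta_i-d_i}$. Every other block $j$ contributes at most $R^{(2\beta_j-d_j)_+}$. So the shell contributes at most $CR^{\beta_*-2\alpha+2\alpha\eta}(1+\log R)^{\ell+1}$. For small $\eta$ this is summable over dyadic $R$. $\square$

## 3. On the sufficient condition

In this section we assume (1.4) and verify the hypothesis of Lemma 2.1. No constant will depend on $\chi$.

Let $\kappa_\chi$ be the Fourier transform of the finite measure $\chi^2m$. Let $V=\kappa_\chi*L$ be the potential generated by $X$, and put $Q_\chi=\int_0^tV(r,X'_r)dr$. Then $\mathbb Eu_\chi^2=\mathbb Ee^{Q_\chi}$. This may be unbounded in $\chi$. We show that it stays bounded once a set of paths of small probability is removed.

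**Step 1: regularity of the potential.** For $a\in\mathbb R^{1+d}$ and $h\in[0,t]$, define
$$F(a,h)=\int_0^hV\big(a+(r,X'_r)\big)dr.$$
For fixed $X$, regard $F(a,h)$ as an element of the Hilbert space $\mathbb H$ of square integrable functions of $X'$. It is then an additive functional of $X$:
$$F(a,h)=\int_0^t\Phi_{a,h}(v,X_v)dv,\qquad \Phi_{a,h}(v,y)=\int_0^h\kappa_\chi\big(a+(r-v,X'_r-y)\big)dr\in\mathbb H.$$
In Fourier variables, for any starting point $(s,x)$,
$$\mathbb E_{s,x}\Big\|\int_s^t(\Phi_{a,h}-\Phi_{a',h})\Big\|_{\mathbb H}^2\le\iint|K_{t-s}K_h|\,|e^{i\zeta\cdot(a-a')}-1|\,|e^{i\zeta'\cdot(a-a')}-1|\,dm\,dm,$$
$$\mathbb E_{s,x}\Big\|\int_s^t(\Phi_{a,h}-\Phi_{a,h'})\Big\|_{\mathbb H}^2\le\iint|K_{t-s}K_{|h-h'|}|\,dm\,dm.$$
Now $|\zeta|$ is bounded by a constant times a power of $\langle z\rangle$. Moreover $\bar K\ge1/(\langle z\rangle\langle z'\rangle)$, so
$$|K_\delta|\le\min(\delta^2,C\bar K)\le C\delta^{2\eta}\bar K\langle z\rangle^\eta\langle z'\rangle^\eta.$$
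By (2.6), the two expectations are at most $C|a-a'|^{4\theta}$ and $C|h-h'|^{4\theta}$ for some $\theta>0$.

These bounds are uniform in $(s,x)$. Lemma 2.2 with $D=\mathbb R^d$ therefore gives, for every $n$,
$$\mathbb E\|F(a,h)-F(a',h')\|_{\mathbb H}^n\le C_n\big(|a-a'|+|h-h'|\big)^{2\theta n}.$$
Fix $R$. Since $F(a,0)=0$, Kolmogorov's criterion yields a random variable $N=N(X)$ with $\mathbb EN\le C_R$ and
$$\|F((s,x),h)\|_{\mathbb H}\le Nh^\theta\qquad\text{for all }s,h\in[0,t],\ |x|\le R. \tag{3.1}$$

**Step 2: a truncated second moment.** Let $G=\{\sup_{s\le t}|X_s|\le R,\ N\le N_0\}$. Choosing first $R$ and then $N_0$, we make $\mathbb P(G^c)$ as small as we like. Cut $[0,t]$ into $n$ intervals of length $h$, where $N_0h^\theta\le1/8$.

Fix $X\in G$. By (3.1), Lemma 2.2 applies to $X'$ on each of these intervals $J$, with $\Phi=V$, $D=\{|x|\le R\}$ and $c=1/8$. Hence, from any starting point in $D$,
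$$\mathbb E_{X'}\Big[e^{\int_JV(r,X'_r)dr};\ X'\text{ stays in }D\text{ during }J\Big]\le\sum_{k\ge0}e^{(k+1)/2}2^{-k}<10.$$
By the Markov property, $\mathbb E_{X'}[e^{Q_\chi};X'\in G]\le10^n$.

Let $u_{\chi,G}$ be (2.3) with the factor $\mathbf 1_G$ inserted. Then
$$\mathbb Eu_{\chi,G}^2=\mathbb E[e^{Q_\chi};X,X'\in G]\le10^n,\qquad \mathbb E|u_\chi-u_{\chi,G}|=\mathbb P(G^c).$$
So $\{u_\chi\}$ is uniformly integrable, and the first half of Theorem 1.2 is proved. $\square$

## 4. On the necessary condition

In this section we suppose that (2.2) holds for one $t>0$ and some $u\in L^1$, and we derive (1.4). We use only the following consequence of (2.2):
$$F_n(W)\to0\text{ in probability}\quad\Longrightarrow\quad F_n(W^L)\to0\text{ in probability}. \tag{4.1}$$

**The first inequality.** Assume $\beta_0+b\ge2$. Let $V^0(s,x)=e^{-s^2-|x|^2}$, with $s^2$ omitted if $\beta_0=0$. The reciprocal of the density in (1.1) is locally integrable, so $V^0=V_f$ for some $f\in\mathcal H_0$. For $R\ge1$,
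$$RV^0(Rs,R^{1/\alpha}x)=V_{f_R}(s,x),\qquad\|f_R\|^2=R^{2-\beta_0-b}\|f\|^2\le\|f\|^2.$$
The Fourier transform of this function tends to zero pointwise as $R\to\infty$. (If $\beta_0=0$, use $d>\beta/2\ge\alpha$.) Thus $f_R\to0$ a.e., and hence weakly. By Mazur's lemma there are finite convex combinations $f^{(n)}$ of the $f_R$ with $\|f^{(n)}\|\to0$. By (4.1), $\int V_{f^{(n)}}dL\to0$ in probability.

On the other hand, $\int V_{f_R}dL$ has the law of $\int_0^{Rt}V^0(s,X_s)ds$. So $\mathbb E[1\wedge\int V_{f_R}dL]\ge c>0$ for all $R\ge1$. By concavity the same bound holds for $f^{(n)}$, which is a contradiction.

**The second inequality.** Assume $\beta_*\ge2\alpha$. Let $\Lambda$ be the set of points $\zeta$ with positive integer coordinates such that $|\xi|\ge R_0$ and $\tau\le|\xi|^\alpha$. If $\beta_0=0$, take $\tau=0$ instead. Let $B_\zeta$ be the cube of side $\delta<1$ centered at $\zeta$, and put $v_\zeta=m(B_\zeta)|\xi|^{-\alpha}$.

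Choose $J$ attaining the maximum in $\beta_*$. Sum $v_\zeta^2$ over the points whose spatial coordinates lie in $[R,2R)$ in the blocks of $J$ and equal $1$ in the other blocks. For large $R$ the result is at least $cR^{\beta_*-2\alpha}$. Hence
$$\sum_{\zeta\in\Lambda}v_\zeta^2=\infty.$$

Extend $W$ complex linearly. The cubes $\pm B_\zeta$ are disjoint, so the variables $Z_\zeta=m(B_\zeta)^{-1/2}W(\mathbf 1_{B_\zeta})$ are independent standard complex Gaussians. Passing from $W$ to $W^L$ adds to $Z_\zeta$ the quantity
$$Y_\zeta=m(B_\zeta)^{-1/2}\int_{B_\zeta}\overline{\widehat L_t}\,dm,\qquad \mathbb E|Y_\zeta|^2=m(B_\zeta)^{-1}\iint_{B_\zeta^2}K_t(\omega,-\omega')\,dm\,dm.$$
Apply (2.4) at $(\omega,-\omega')$. As $|\xi|\to\infty$,
$$\frac{\Theta}{zz'}=(2+o(1))\frac{|\xi|^\alpha}{\tau^2+|\xi|^{2\alpha}},$$
and $|e_{z''}(t)-t|\le t/4$ if $\delta$ is small. So for small $\delta$ and large $R_0$ we get $\mathbb E|Y_\zeta|^2\ge cv_\zeta$. The same formula gives the upper bound $Cv_\zeta$ for every starting time and point. By Lemma 2.2, $\mathbb E|Y_\zeta|^4\le Cv_\zeta^2$.

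Take finite sets $\Lambda_n\uparrow\Lambda$, put $\sigma_n=\sum_{\Lambda_n}v_\zeta^2$, and define
$$F_n(W)=\sigma_n^{-1}\sum_{\Lambda_n}v_\zeta(|Z_\zeta|^2-1),\qquad \Sigma_n=\sigma_n^{-1}\sum_{\Lambda_n}v_\zeta|Y_\zeta|^2.$$
Then $\mathbb EF_n(W)^2=\sigma_n^{-1}\to0$. The parallelogram law gives
$$F_n(W^L)+F_n((-W)^L)=2F_n(W)+2\Sigma_n.$$
By (4.1), $\Sigma_n\to0$ in probability. This contradicts $\mathbb E\Sigma_n\ge c$ and $\mathbb E\Sigma_n^2\le C$. The proof of Theorem 1.2 is complete. $\square$

## 5. On the moments

In this section we assume (1.4) and prove Theorem 1.3. Its last sentence follows from (i)–(iii), Section 4 and the remark after (2.1).

### 5.1. Finite moments when $\beta\le\alpha$

Let $A_n=\int|\mathbb E\prod_{j\le n}\widehat L_1(\zeta_j)|^2dm^{\otimes n}$. We shall show that
$$\limsup_{n\to\infty}A_n^{1/n}/n\quad\text{is finite if }b=1\text{ and zero if }b<1. \tag{5.1}$$
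This suffices. Indeed, $0\le\mathbb EQ_\chi^n\le t^{n(2-\beta_0-b)}A_n$ by scaling. For an integer $p\ge2$, Hölder's inequality over the pairs of replicas gives $\mathbb Eu_\chi^p\le\mathbb E\exp(\binom p2Q_\chi)$. Fatou's lemma then gives the finiteness claims in (i) and (ii).

By monotone convergence we may restrict $\mu$ to a ball, provided the estimates do not depend on the ball. In this subsection $\gamma$ is the Fourier transform of the restricted measure.

**Step 1: time-independent noise.** Let $q=\int_0^1\int_0^1\gamma(y+X_r-X'_s)dr\,ds$. We claim that
$$\|q\|_n\le Cn^b\qquad\text{uniformly in }y. \tag{5.2}$$
Let $w$ be the density of $\mu$ in (1.1), and let $n$ be even. Write $\mathbb Eq^n$ in Fourier variables, order the times, and bound the indicator of $\{r_n\le1\}$ by $e^{n(1-r_n)}$. After rescaling the frequencies,
$$\mathbb Eq^n\le e^{2n}(n!)^2n^{n(b-2)}\int\prod_{k=1}^n\frac{w(\omega_k-\omega_{k-1})}{(1+|\omega_k|^\alpha)^2}\,d\omega,\qquad\omega_0=0.$$
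Put $\varsigma=\sum_i(\beta_i-d_i)_+<\beta$. For $r\ge1$, a ball of radius $r$ centered at $\omega'$ has $\mu$-measure at most $Cr^\beta(1+|\omega'|)^\varsigma$. Since $\beta+\varsigma<2\alpha$,
$$\int w(\omega-\omega')(1+|\omega|)^{\varsigma-2\alpha}d\omega\le C(1+|\omega'|)^\varsigma.$$
Integrating $\omega_n,\dots,\omega_1$ in turn bounds the $n$-fold integral by $C^n$. This proves (5.2), and also (5.1) when $\beta_0=0$.

**Step 2: Haar expansion.** Let $\beta_0>0$. For a dyadic interval $I\subset[0,1]$, let $\psi_I$ be $1$ on its left half, $-1$ on its right half and $0$ elsewhere. The Haar characterization of $H^\sigma$ for $|\sigma|<\frac12$ (see [18, Chapter 2]) gives, for $0<\vartheta<2$ and $\varphi\in L^2[0,1]$ extended by zero,
$$\int|\widehat\varphi(\tau)|^2|\tau|^{\vartheta-1}d\tau\asymp\Big|\int\varphi\Big|^2+\sum_I|I|^{-\vartheta}\Big|\int\psi_I\varphi\Big|^2. \tag{5.3}$$
Let $Q_{-1}=q$ with $y=0$. For $k\ge0$ let
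$$Q_k=\sum_{|I|=2^{-k}}q_I,\qquad q_I=|I|^{-\beta_0}\iint\psi_I(r)\psi_I(s)\gamma(X_r-X'_s)\,dr\,ds.$$
Apply (5.3) with $\vartheta=\beta_0$ in each time variable of $\mathbb E\exp(i\sum_j\xi_j\cdot X_{r_j})$, and integrate over the $\xi_j$. This gives
$$A_n\le C^n\sup_K\mathbb E\Big(\sum_{k=-1}^KQ_k\Big)^n\le\Big(C\sum_{k\ge-1}\|Q_k\|_n\Big)^n. \tag{5.4}$$

**Step 3: one level.** Fix $k\ge0$ and let $N=2^k$. Let $D_1,\dots,D_N$ be the terms of $Q_k$ in time order, and let $\mathcal F_j$ be generated by $(X,X')$ up to time $j/N$. Each $D_j$ is a signed sum of four rescaled copies of $q$, with random $y$. By (5.2), conditionally on $\mathcal F_{j-1}$,
$$\|D_j\|_n\le C2^{-k(2-\beta_0-b)}n^b. \tag{5.5}$$
Next, use (5.3) in the other direction, with $\vartheta=\beta_0+\eta$ and two time variables. Together with (2.6) it gives
$$\mathbb E\Big[\Big(\sum_{i>j}D_i\Big)^2\Big|\mathcal F_j\Big]\le C2^{-2k\eta}\iint|K_{1-j/N}|^2|\tau\tau'|^\eta\,dm\,dm\le C2^{-2k\eta}.$$
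Since $b\le1$, there is $c_k=C2^{-k\eta}$ such that
$$\mathbb E\Big[\Big|\sum_{i>j}D_i\Big|\,\Big|\,\mathcal F_j\Big]\le c_k,\qquad\mathbb E\big[e^{|D_j|/c_k}\big|\mathcal F_{j-1}\big]\le2.$$

Let $\sigma_0=0$, and let $\sigma_{l+1}$ be the first index at which the sum started after $\sigma_l$ has modulus at least $8c_k$. As in Lemma 2.2, $\mathbb P(\sigma_{l+1}\le N|\mathcal F_{\sigma_l})\le\frac14$. Take $\theta=1/(100(k+1)c_k)$. By the Cauchy–Schwarz and Jensen inequalities,
$$\mathbb E\big[e^{\theta(8c_k+|D_{\sigma_{l+1}}|)};\sigma_{l+1}\le N\,\big|\,\mathcal F_{\sigma_l}\big]\le\tfrac12e^{8\theta c_k}(2N)^{\theta c_k}\le\tfrac34.$$
Also $|Q_k|\le8c_k+\sum_{l\ge1}(8c_k+|D_{\sigma_l}|)\mathbf 1_{\{\sigma_l\le N\}}$. Summing over the number of these stopping times gives $\mathbb Ee^{\theta|Q_k|}\le6$. Hence
$$\|Q_k\|_n\le C(k+1)2^{-k\eta}\,n.$$
If $b<1$, then (5.2) and (5.5) also give $\|Q_k\|_n/n\to0$ for each $k$. Now (5.1) follows from (5.4) and dominated convergence. $\square$

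### 5.2. Infinite moments when $\beta\ge\alpha$

Here (1.4) forces $\beta_0<1$. Use (2.2) with $F=e^{W(f)}$, which is allowed by monotone convergence. Hölder's inequality gives, as in [7, Proposition 4.1],
$$\|u\|_p\ge e^{-\|f\|^2/(2(p-1))}\,\mathbb Ee^{\int V_fdL}.$$
Take $V_f(s,x)=ARV^0(s/t,R^{1/\alpha}x)$, with $V^0$ from Section 4. Then $\|f\|^2=CA^2R^{2-b}t^{\beta_0}$. For $Rt\ge1$, the path stays in the ball of radius $R^{-1/\alpha}$ up to time $t$ with probability at least $e^{-CRt}$. For a large fixed $A$ we obtain
$$\log\|u\|_p\ge Rt-\frac{C}{p-1}R^{2-b}t^{\beta_0}.$$
As $R\to\infty$, the right side diverges if $b>1$. It also diverges if $b=1$ and $t^{1-\beta_0}>C/(p-1)$. $\square$

## 6. On the tail

In this section we prove Theorem 1.4, so $1<b<2-\beta_0$. By scaling, $u(t,x)$ has the law of $u(1,0)$ for the covariance $t^{2-\beta_0-b}\kappa$. A constant factor in $\kappa$ multiplies $\mathbf S$ and does not affect the proof. We therefore take $t=1$.

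For a kernel $k$, write $k(\nu,\nu')=\iint k(a-a')\nu(da)\nu'(da')$ and $\|\nu\|_k=k(\nu,\nu)^{1/2}$. The total mass of $\nu$ is $|\nu|$. Define
$$\kappa_\varepsilon(s,x)=(s^2+\varepsilon^2)^{-\beta_0/2}\prod_i(|x_i|^2+\varepsilon^2)^{-\beta_i/2}.$$
Each nonconstant factor is a mixture of Gaussians, since
$$(|y|^2+\varepsilon^2)^{-\vartheta/2}=c_\vartheta\int_0^\infty e^{-v|y|^2}e^{-v\varepsilon^2}v^{\vartheta/2-1}dv.$$
So $\kappa_\varepsilon$ has spectral measure $\chi_\varepsilon^2m$, for cutoffs $\chi_\varepsilon$ that increase to $1$ as $\varepsilon\downarrow0$.

Let $L_T=\int_0^1\delta_{(s,X_{Ts})}ds$ and $I(y)=(y^2/\mathbf S)^{1/b}$. Lemma 7.2 states that
$$\limsup_{T\to\infty}T^{-1}\log\mathbb P(\|L_T\|_{\kappa_\varepsilon}\ge y)\le-I(y),\qquad y\ge0. \tag{6.1}$$

### 6.1. The lower bound

We use [7, Proposition 3.2] in the following form: for bounded uniformly continuous $V$ and $g\in\mathcal A$,
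$$\liminf_{T\to\infty}T^{-1}\log\mathbb Ee^{T\int VdL_T}\ge\iint Vg^2-\mathcal E(g). \tag{6.2}$$

Let $y_0=\mathbf S^{1/2}$, $\theta=I'(y_0)$ and $0<\delta<y_0/2$. Since $I$ is strictly convex and $I(y_0)=1$, there is $\delta'\in(0,\delta)$ with
$$\sup_{y\ge0,\ |y-y_0|\ge\delta}\{\theta y-I(y)\}<\theta(y_0-\delta')-1.$$
Choose $g$ and $\varepsilon$ such that $\mathcal E(g)\le1$ and $y_1:=\|g^2\|_{\kappa_\varepsilon}\ge y_0-\delta'$. Put $V=\kappa_\varepsilon*g^2/y_1$. Then $V=V_f$ with $f\in\mathcal H_0$ and $\|f\|\le1$.

The variables $Y_T=\int VdL_T$ are uniformly bounded, and $0\le Y_T\le\|L_T\|_{\kappa_\varepsilon}$. By (6.2), $\mathbb Ee^{\theta TY_T}$ has exponential rate at least $\theta(y_0-\delta')-1$. By (6.1), the part with $|Y_T-y_0|\ge\delta$ has a strictly smaller rate. Hence
$$\mathbb P(|Y_T-y_0|<\delta)\ge e^{-T(1+2\theta\delta+o(1))}.$$

Now $T^{b/2}V(s,T^{1/\alpha}x)=V_{f_T}(s,x)$ with $\|f_T\|\le1$, and $\int V_{f_T}dL$ has the law of $T^{b/2}Y_T$. Let $E=\{W(f_T)>(y_0-\delta)T^{b/2}\}$. By (2.2) and the Gaussian tail bound,
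$$\mathbb E[u;E]\ge\tfrac12\mathbb P(Y_T>y_0-\delta),\qquad\mathbb P(E)\le e^{-(y_0-\delta)^2T^b/2}.$$
Take $\log\lambda=(y_0-2\delta)^2T^b/2$. Since $b>1$,
$$\mathbb E[u;u>\lambda]\ge\mathbb E[u;E]-\lambda\mathbb P(E)\ge e^{-T(1+2\theta\delta+o(1))}.$$
Letting $\delta\downarrow0$ gives the lower bound in Theorem 1.4. $\square$

### 6.2. An exponential estimate for truncated paths

In the present range the self-energy $\kappa(L,L)$ has infinite mean, and the mutual energy $\kappa(L,L')$ has no exponential moment. The next proposition takes their place.

**Proposition 6.1.** *Let $\kappa$ be any kernel (1.2) with $1<b<2-\beta_0$. There are a constant $C$ and, for large integers $T$, sets of paths $G_T$ with $\mathbb P(X\notin G_T)\le e^{-T}$ and the following property. For every $q_0$, if $T$ is large enough, then*
$$\mathbb E_{X'}\big[e^{q\kappa(L,L')};X'\in G_T\big]\le2e^{CqT^b}\qquad\text{for all }0<q\le q_0\text{ and }X\in G_T.$$

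**Proof.** We first periodize. Let $|y|_\circ^2=\sum_j\sin^2y_j$, and for $0\le h\le1$ put
$$k_h(s,x)=(s^2+h^2)^{-\beta_0/2}\gamma_h(x),\qquad\gamma_h(x)=\prod_i(|x_i|_\circ^2+h^{2/\alpha})^{-\beta_i/2}.$$
Then $\kappa\le k_0$. Fix $\rho>1$ such that $\rho\beta_0<1$, $\rho\beta_i<d_i$ and $3\eta:=2-\rho\beta_0-\rho b>0$. We use three facts.

(a) For $h>0$, the kernel $k_h^\rho$ is positive definite, because $|\cdot|_\circ^2$ is negative definite. We write $\|\cdot\|_h$ for its norm.

(b) There is $c_0\in(0,1)$ such that $k_h^\rho(a+(s,x))\ge c_0k_h^\rho(a)$ whenever $|s|\le h$ and $|x|\le h^{1/\alpha}$.

(c) For $r\le2$ we have $\mathbb E\gamma_h(x+X_r)\le C\gamma_{h\vee r}(x)$, and the same holds for $\gamma_h^\rho$.

To see (c), note that $X_r$ is conditionally Gaussian with standard deviation $\sigma r^{1/\alpha}$, where $\sigma$ has all negative moments. Given $\sigma$ the blocks are independent, and block $i$ contributes at most $C(|x_i|_\circ+h^{1/\alpha}+1\wedge\sigma r^{1/\alpha})^{-\beta_i}$.

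Below, $h$ ranges over the dyadic numbers in $(0,1/T]$. For a finite positive measure $\nu$ on $[0,1]\times\mathbb R^d$, put $U_\nu=k_h^\rho*\nu$.

**Step 1: a fixed potential.** For an interval $J\subset[0,1]$ define
$$[U]_J=\sup_{s\in J,\,x}\mathbb E_{s,x}\int_s^{\sup J}U(r,X_r)dr.$$
Let $\mathcal N(U)$ be the infimum of $\max_j[U]_{J_j}$ over partitions of $[0,1]$ into at most $T$ intervals. By Khasminskii's lemma,
$$\mathbb E\exp\Big(\frac1{2\mathcal N(U)}\int U\,dL\Big)\le2^T. \tag{6.3}$$

Take non-overlapping intervals $J_1,\dots,J_T$ and starting points $(s_j,x_j)$ with $s_j\in J_j$. Let $\Gamma$ be the sum of the expected occupation measures from $s_j$ to $\sup J_j$. Put $\varphi(r)=(r-s_j)^{-\rho b/2}$ on $(s_j,\sup J_j)$, and $\varphi=0$ elsewhere. By (c) and the Hardy–Littlewood–Sobolev inequality with $p=2/(2-\rho\beta_0)$,
$$\|\Gamma\|_h^2\le C\iint\frac{\varphi(r)\varphi(r')}{|r-r'|^{\rho\beta_0}}dr\,dr'\le C\Big(\sum_j|J_j|^{1-p\rho b/2}\Big)^{2/p}\le CT^{\rho b}.$$
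Here we used $p\rho b<2$ and concavity. The Cauchy–Schwarz inequality now gives $\sum_j[U_\nu]_{J_j}\le C_1T^{\rho b/2}\|\nu\|_h$.

Starting from $0$, choose successive maximal intervals $J$ with
$$[U_\nu]_J\le A_\nu:=2C_1T^{\rho b/2-1}\|\nu\|_h. \tag{6.4}$$
By continuity, equality holds on all but the last. The preceding bound shows that at most $T$ intervals are needed to cover $[0,1]$.

**Step 2: all potentials at once.** Fix a grid of mesh $(h,h^{1/\alpha})$ in $[0,1]\times[0,\pi)^d$, with at most $h^{-C_0}$ points. Let $G_T$ be the event that, for every $h$ and every finite sum $\Pi$ of unit masses on the grid,
$$\int U_\Pi\,dL\le2\mathcal N(U_\Pi)\big(2T+(C_0+1)|\Pi|\log(1/h)\big). \tag{6.5}$$
By (6.3) and a union bound, $\mathbb P(G_T^c)\le2^Te^{-2T}\sum_h\sum_{n\ge1}h^n\le e^{-T}$.

We claim that on $G_T$, for every $h$ and every $\nu$,
$$k_h^\rho(\nu,L)\le CT^{\rho b/2}\|\nu\|_h+Ch^{\eta-1}|\nu|. \tag{6.6}$$
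By periodicity and (b), we may assume that $\nu\ne0$ is carried by the grid. Put $\omega=h^{1-2\eta}$. Let $\Pi$ be a Poisson process with intensity $\nu/(\omega A_\nu)$, and write $\mathbb E_\Pi$ for its expectation.

For an interval $J$ of the partition (6.4) and a point $(s,x)\in J\times\mathbb R^d$, consider the Poisson sum
$$Z_{s,x}=\omega\,\mathbb E_{s,x}\int_s^{\sup J}U_\Pi(r,X_r)dr.$$
Its mean is at most $1$. By (c), each of its terms is at most
$$C\omega h^{-\rho\beta_0}\int_0^\infty(r+h)^{-\rho b}dr\le C_2h^\eta=:\epsilon.$$
Hence $\mathbb E_\Pi e^{Z_{s,x}/\epsilon}\le e^{2/\epsilon}$. By (b), the supremum $Z^*$ of all these sums is at most a constant times a maximum over $h^{-C}$ of them. (Use the spatial grid, and in each $J$ the times $\inf J+jh$.) Therefore
$$\mathbb E_\Pi Z^*\le C(1+\epsilon\log(1/h))\le C.$$
Adding one point raises $Z^*$ by at most $\epsilon$, so Mecke's formula gives $\mathbb E_\Pi[Z^*|\Pi|]\le C\,\mathbb E_\Pi|\Pi|$. Since $\omega\mathcal N(U_\Pi)\le Z^*$, averaging (6.5) yields
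$$k_h^\rho(\nu,L)=\omega A_\nu\,\mathbb E_\Pi\int U_\Pi\,dL\le CA_\nu T+C\omega^{-1}|\nu|\log(1/h).$$
This proves (6.6).

**Step 3: the set where the potential is large.** From now on fix $X\in G_T$. Let
$$B_h=\{a\in[0,1]\times\mathbb R^d:k_h^\rho*L(a)>c_0/h\}.$$
Taking point masses in (6.6) shows that $B_h$ is empty for all sufficiently small $h$.

Let $X'\in G_T$, and let $\nu$ be the restriction of $L'$ to $B_h$. We have $c_0|\nu|/h\le k_h^\rho(\nu,L)$. For large $T$, (6.6) for $X$ therefore gives $|\nu|/h\le CT^{\rho b/2}\|\nu\|_h$. Then (6.6) for $X'$ gives
$$\|\nu\|_h^2\le k_h^\rho(\nu,L')\le CT^{\rho b/2}\|\nu\|_h.$$
Together these show that $L'(B_h)\le CT^{\rho b}h$.

Let $h_0$ be the largest dyadic number not exceeding $T^{-\rho b}$, and define
$$\Psi=h_0^{-1/\rho}+\sum_{h<h_0}h^{-1/\rho}\mathbf 1_{B_h}.$$
Summing a geometric series, we obtain
$$\int\Psi\,dL'\le CT^b\qquad\text{for }X'\in G_T. \tag{6.7}$$

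**Step 4: comparison with $\Psi$.** Let $V=k_0*L$. For $a=(s,x)\in[0,1]\times\mathbb R^d$, let $h(a)$ be the smallest dyadic $h\le h_0$ with $k_h^\rho*L(a)>1/h$. If there is none, let $h(a)=h_0$. By Step 3, $h(a)$ is bounded away from zero.

Since $L$ is a probability measure, Jensen's inequality gives, for dyadic $h\le h(a)$,
$$k_h*L(a)\le\big(k_{h/2}^\rho*L(a)\big)^{1/\rho}\le(2/h)^{1/\rho}.$$
Combine this with (c) and the bound $\int_{h/2}^h|v+r|^{-\beta_0}dr\le Ch(|v|+h)^{-\beta_0}$. We get
$$\mathbb E_{s,x}\int_s^{s+h(a)}V(r,X'_r)dr\le C\sum_{h\le h(a)}h\,k_h*L(a)\le Ch(a)^{1-1/\rho}. \tag{6.8}$$

Call the block $[s,s+h(a)]$ *calm* if $X'$ stays within distance $h(a)^{1/\alpha}$ of $x$ during it. By scaling, this has a fixed positive probability. By (b), $\Psi(r,X'_r)\ge h(a)^{-1/\rho}$ at all times $r\le1$ of a calm block.

Now let $\sigma\in[s,1]$ be a stopping time. Cover $[s,\sigma]$ by successive blocks, each with the length $h_j$ prescribed by its starting point. By (6.8), the expected integral of $V$ is at most $C\,\mathbb E\sum_jh_j^{1-1/\rho}$, where the sum is over blocks that start before $\sigma$. Up to a constant we may keep only the calm blocks. Each calm block except the last contributes at most the integral of $\Psi$ over it. Hence
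$$\mathbb E_{s,x}\int_s^\sigma V(r,X'_r)dr\le C_3\,\mathbb E_{s,x}\int_s^\sigma\Psi(r,X'_r)dr+C_3h_0^{1-1/\rho}. \tag{6.9}$$

Let $\sigma_j$ be the first time at which $C_3\int_0^\cdot\Psi(r,X'_r)dr$ reaches $j/(4q)$, capped at $1$. For large $T$, the last term of (6.9) is at most $1/(4q_0)$. So at any time in $[\sigma_j,\sigma_{j+1}]$, the conditional expectation of the remaining integral of $qV$ up to $\sigma_{j+1}$ is at most $\frac12$. Khasminskii's lemma gives
$$\mathbb E\Big[\exp\Big(q\int_{\sigma_j}^{\sigma_{j+1}}V(r,X'_r)dr\Big)\Big|\mathcal F_{\sigma_j}\Big]\le2.$$
By (6.7), on $\{X'\in G_T\}$ we have $\sigma_j=1$ for $j>CqT^b$. Since $\kappa(L,L')\le\int V\,dL'$, the proposition follows. $\square$

### 6.3. The upper bound

Fix $p\in(1,2)$ with conjugate exponent $p'$, and fix $\varepsilon>0$. Put $\kappa_\varepsilon^T(s,x)=T^b\kappa_\varepsilon(s,T^{1/\alpha}x)$. For small $\vartheta>0$,
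$$0\le\kappa-\kappa_\varepsilon^T\le C\varepsilon^\vartheta\Big(|s|^{-\vartheta}+T^{-\vartheta/\alpha}\sum_i|x_i|^{-\vartheta}\Big)\kappa.$$
Choose $\vartheta$ so that Proposition 6.1 applies to the $\ell+1$ kernels $|s|^{-\vartheta}\kappa$ and $|x_i|^{-\vartheta}\kappa$. For the latter, $b$ is replaced by $b+\vartheta/\alpha$. Let $G$ be the intersection of their sets $G_T$ with $\{\kappa_\varepsilon^T(L,L)\le\mathbf ST^b\}$. By scaling and (6.1),
$$\mathbb P(G^c)\le e^{-T(1-o(1))}.$$
By Hölder's inequality and Proposition 6.1, for large $T$,
$$\Xi:=\mathbb E\big[e^{p'(\kappa-\kappa_\varepsilon^T)(L,L')};X,X'\in G\big]^{1/p'}\le2e^{C\varepsilon^\vartheta T^b}, \tag{6.10}$$
where $C$ does not depend on $p$ or $\varepsilon$.

For $\varepsilon'<\varepsilon$, let $\tilde u$ be the smoothed solution with covariance $\kappa_{\varepsilon'}^T$, and let $\tilde u_G$ be its restriction to paths in $G$. In law, its noise is a sum $W_1+W_2$ of independent fields with covariances $\kappa_\varepsilon^T$ and $\kappa_{\varepsilon'}^T-\kappa_\varepsilon^T$. Put
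$$M(X)=\mathbf 1_G\exp\Big(\int W_1\,dL-\tfrac12\kappa_\varepsilon^T(L,L)\Big).$$
Write $\mathbb E_2$ for the expectation over $W_2$. Hölder's inequality in the paths gives
$$\mathbb E_2\tilde u_G\le(\mathbb E_XM^p)^{1/p},\qquad\mathbb E_2\tilde u_G^2\le(\mathbb E_XM^p)^{2/p}\,\Xi.$$
Therefore
$$\mathbb E_2\tilde u_G^p\le(\mathbb E_2\tilde u_G)^{2-p}(\mathbb E_2\tilde u_G^2)^{p-1}\le\Xi^{p-1}\,\mathbb E_XM^p.$$
Averaging over $W_1$ and using Markov's inequality, we find
$$\mathbb E[\tilde u_G;\tilde u_G>\lambda]\le\big(\lambda^{-1}\,\Xi\,e^{p\mathbf ST^b/2}\big)^{p-1}.$$

Given $\delta>0$, take $\log\lambda=(\mathbf S/2+\delta)T^b$. By (6.10), if $p$ is close to $1$ and $\varepsilon$ is small, the last bound is at most $e^{-cT^b}$. Since $b>1$,
$$\mathbb E(\tilde u-\lambda)_+\le\mathbb P(G^c)+e^{-cT^b}\le e^{-T(1-o(1))},$$
uniformly in $\varepsilon'$. By Theorem 1.2 we may let $\varepsilon'\downarrow0$ and replace $\tilde u$ by $u$. Finally, $\mathbb E[u;u>2\lambda]\le2\,\mathbb E(u-\lambda)_+$. Monotonicity in $\lambda$ removes the restriction to integer $T$. Letting $\delta\downarrow0$ proves the upper bound.

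The last sentence of Theorem 1.4 follows by integrating the tail under the probability measure $u\,d\mathbb P$. $\square$

## 7. Appendix

We keep the assumptions and notation of Section 6.

**Lemma 7.1.** *We have $0<\mathbf S<\infty$, and $\|g^2\|_\kappa^2\le\mathbf S\,\mathcal E(g)^b$ for all $g\in\mathcal A$.*

**Proof.** Let $\|\varphi\|_2=1$. Apply the Hardy–Littlewood–Sobolev inequality and then the Sobolev inequality in each block, with the mixed norm given by $1/q_i=1/2-\beta_i/(4d_i)$. This gives
$$\|\varphi^2\|_\gamma\le C\|\varphi\|_{L^{q_1,\dots,q_\ell}}^2\le C\int\prod_i|\xi_i|^{\beta_i/2}|\widehat\varphi(\xi)|^2d\xi\le C\|(-\Delta)^{\alpha/4}\varphi\|_2^b.$$
The last step is Jensen's inequality, since $\beta<2\alpha$.

Put $e(s)=\|(-\Delta)^{\alpha/4}g(s,\cdot)\|_2^2$. The Cauchy–Schwarz inequality in space and the Hardy–Littlewood–Sobolev inequality in time give
$$\|g^2\|_\kappa^2\le C\|e^{b/2}\|_{2/(2-\beta_0)}^2\le C\,\mathcal E(g)^b,$$
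because $b<2-\beta_0$. So $\mathbf S$ is finite, and it is clearly positive. The stated inequality follows by spatial dilation. $\square$

**Lemma 7.2.** *The bound (6.1) holds for every $\varepsilon>0$.*

**Proof.** The norm is translation invariant, so we may start $X$ uniformly in the unit cube. Condition on the jumps of size greater than $T^{1/\alpha}$ during $[0,T]$. (There are none if $\alpha=2$.) Their number is Poisson, with a mean that does not depend on $T$. The maximal displacement of the remaining process, divided by $T^{1/\alpha}$, has a fixed law with all exponential moments.

Discard an event of superexponentially small probability. Then there are at most $T$ large jumps, and the path stays in a union $D$ of at most $T+1$ balls of radius $2T^{1+1/\alpha}$. The set $D$ is determined by the large jumps.

Fix $\delta\in(0,y/2)$. We use Maurey's empirical method. The empirical measure of $n$ independent samples from $L_T$ has mean square distance at most $\kappa_\varepsilon(0)/n$ from $L_T$ in $\|\cdot\|_{\kappa_\varepsilon}$. Take $n$ large and round the samples to a fine grid, both independently of $T$. This yields at most $T^C$ probability measures $\nu$, determined by $D$, one of which is within $\delta$ of $L_T$. If $\|L_T\|_{\kappa_\varepsilon}\ge y$, then for this $\nu$
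$$\int V\,dL_T\ge y-2\delta,\qquad V=\kappa_\varepsilon*\nu/\|\nu\|_{\kappa_\varepsilon}.$$

Fix one such $V$ and $\theta>0$. Let $\lambda_s$ be the top of the $L^2$ spectrum of $-(-\Delta)^{\alpha/2}+\theta V(s,\cdot)$. By uniform continuity of $V$ and Lemma 7.1,
$$\int_0^1\lambda_s\,ds=\sup_{g\in\mathcal A}\Big\{\theta\iint Vg^2-\mathcal E(g)\Big\}\le I^*(\theta):=\sup_{v\ge0}\{\theta v-I(v)\}.$$
Removing the large jumps lowers the Dirichlet form of a unit vector by at most $C/T$. The conditioned jumps act as translations, which are isometries of $L^2$. So the conditional Feynman–Kac propagator over $[0,T]$ has $L^2$ norm at most $Ce^{TI^*(\theta)}$. Testing it against the indicators of the unit cube and of $D$ gives
$$\mathbb E\big[e^{\theta T\int VdL_T};X_T\in D\,\big|\,\text{large jumps}\big]\le C|D|^{1/2}e^{TI^*(\theta)}.$$
Apply Chebyshev's inequality and sum over $\nu$. Since $I$ is convex, optimizing in $\theta$ gives the rate $-I(y-2\delta)$. Now let $\delta\downarrow0$. $\square$

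## References

[1] A. Asselah and B. Schapira. Extracting subsets maximizing capacity and folding of random walks. *Ann. Sci. Éc. Norm. Supér.* 56 (2023).

[2] N. Berestycki. An elementary approach to Gaussian multiplicative chaos. *Electron. Commun. Probab.* 22 (2017).

[3] M. Birkner. A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004).

[4] X. Chen. Parabolic Anderson model with rough or critical Gaussian noise. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).

[5] X. Chen. Parabolic Anderson model with a fractional Gaussian noise that is rough in time. *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020).

[6] X. Chen, A. Deya, C. Ouyang and S. Tindel. Moment estimates for some renormalized parabolic Anderson models. *Ann. Probab.* 49 (2021).

[7] X. Chen, Y. Hu, J. Song and X. Song. Temporal asymptotics for fractional parabolic Anderson model. arXiv:1604.03493 (2016).

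[8] Z.-Q. Chen and Y. Hu. Solvability of parabolic Anderson equation with fractional Gaussian noise. *Commun. Math. Stat.* 11 (2023).

[9] M. Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868 (2024).

[10] Y. Hu. Chaos expansion of heat equations with white noise potentials. *Potential Anal.* 16 (2002).

[11] Y. Hu and D. Nualart. Stochastic heat equation driven by fractional noise and local time. *Probab. Theory Related Fields* 143 (2009).

[12] K. Lê. Quantitative John–Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736 (2022).

[13] Z. Li, J. Song, R. Wei and H. Zhang. On a fractional stochastic heat equation arising from the disordered pinning model. arXiv:2603.01823 (2026).

[14] S. Liu, Y. Hu and X. Wang. In search of necessary and sufficient conditions to solve the parabolic Anderson model with fractional Gaussian noises. *Electron. J. Probab.* 29 (2024).

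[15] J. Quastel, A. Ramírez and B. Virág. KPZ fluctuations in the planar stochastic heat equation. arXiv:2210.13607 (2022).

[16] A. Shamov. On Gaussian multiplicative chaos. *J. Funct. Anal.* 270 (2016).

[17] J. Song. On a class of stochastic partial differential equations. *Stochastic Process. Appl.* 127 (2017).

[18] H. Triebel. *Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration.* European Mathematical Society, 2010.
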